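\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\cO}{\mathcal O}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbf P}
\newcommand{\A}{\mathbf A}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Toroidalization in positive characteristic]{Toroidalization of morphisms from 3 folds to surfaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Suppose that $\Phi:X\to S$ is a dominant morphism of nonsingular varieties over an algebraically closed field $k$. It is \emph{monomial} if, for every $q\in X$, suitable regular parameters at $\Phi(q)$ are monomials in uniformizing parameters on an \'etale neighborhood of $q$. The following global condition is stronger, by Kato's chart criterion \cite{Ka1}.

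\begin{Definition}
$\Phi$ is {\bf toroidal} with respect to a simple normal crossings (SNC) divisor $\Delta$ on $S$ if $D=\Phi^{-1}(\Delta)_{\rm red}$ is SNC and $\Phi^*\Omega_S(\log\Delta)\to\Omega_X(\log D)$ is injective on the fiber at every point. A {\bf toroidalization} of $\Phi$ is a commutative diagram
\[
\begin{array}{ccc}
X_1&\stackrel{\Phi_1}{\longrightarrow}&S_1\\
\downarrow&&\downarrow\\
X&\stackrel{\Phi}{\longrightarrow}&S
\end{array}
\]
in which $\Phi_1$ is toroidal and each vertical map is a sequence of blowups with nonsingular centers. A {\bf monomialization} is defined likewise.
\end{Definition}

Cutkosky \cite{C1} proved that every dominant morphism from a 3 fold to a surface has a toroidalization if $k$ has characteristic zero. He later shortened the proof \cite{C3} and treated morphisms of 3 folds \cite{C2}. Further results in characteristic zero concern morphisms which already have good local forms \cite{CK,Ah}, or allow more general modifications \cite{AK,ATW}.

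In characteristic $p$ some hypothesis is necessary, as the map $x\mapsto x^p+x^{p+1}$ shows; see also \cite{C4}. Cutkosky and Piltant \cite{CP} monomialize morphisms of surfaces which have no wild ramification. Saito \cite{Sa} and Stix \cite{St} construct log smooth models of tame families of curves, but do not obtain them from a given 3 fold by blowups with nonsingular centers.

\medskip
\noindent{\bf Question.} \emph{Which morphisms from a 3 fold to a surface have a toroidalization in characteristic $p$?}
\medskip

The new difficulty is that blowups create wild ramification. Start with a smooth family of curves over $k[[\tau]]$. By blowing up points one can produce a component of the special fiber along which $d\tau/\tau$ vanishes, and no later blowup removes it. Every center must therefore be chosen so that this does not happen.

Our first theorem replaces the hypothesis of characteristic zero by a bound which depends only on the fibers.

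\begin{Theorem}\label{A}
For all $N$ and $d$ there is an integer $p_0(N,d)$ with the following property. Suppose that $k$ has characteristic zero or characteristic $p>p_0(N,d)$, and that $\Phi:X\to S$ is a dominant morphism from a nonsingular 3 fold to a nonsingular surface. Suppose that $X$ is open in a closed subscheme of $\PP^N\times S$ which is defined, locally on $S$, by forms of degree $\le d$.

Then $\Phi$ is smooth over the complement of a curve $\Delta\subset S$. For every such $\Delta$, it has a toroidalization with respect to the preimage of $\Delta$, with all centers lying over $\Delta$.
\end{Theorem}

The surface $S$ and the coefficients of the forms are arbitrary, and $\Phi$ need not be flat. These morphisms do not form a bounded family, so the theorem does not follow from \cite{C1} by reduction modulo $p$. We do not compute $p_0(N,d)$. For planar fibers we obtain an explicit bound and an exact criterion. We call $\Phi$ \emph{tame} if its restriction to every Zariski dense formal arc of $S$ has a log smooth model (Definition \ref{tame}).

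\begin{Theorem}\label{B}
Suppose that $k$ has characteristic $p>0$ and that $\Phi:X\to S$ is a dominant morphism from a nonsingular 3 fold to a nonsingular surface, with smooth generic fiber. Suppose that the fibers are reduced curves with planar singularities of multiplicity $<p$. Then the following are equivalent.
\begin{enumerate}
\item $\Phi$ has a toroidalization.
\item $\Phi$ becomes toroidal after some proper birational modifications of $X$ and $S$.
\item $\Phi$ is tame.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{plane}
Suppose that $S$ is a nonsingular surface and $X\subset\PP^2\times S$ is a family of reduced curves of degree $d\ge2$, with nonsingular total space and smooth generic fiber. If $p>d(d-1)$, then $X\to S$ has a toroidalization.
\end{Corollary}

One would hope that tameness is sufficient with no condition on the fibers. This is false.

\begin{Theorem}\label{C}
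Suppose that $k$ has characteristic $p\ge5$. The morphism $\A^3\to\A^2$ given by
\[
u=x,\qquad v=x^3(xz-y^2)^p+y\bigl((xz-y^2)^{p+1}+x^{2p+3}\bigr)
\]
is flat and tame, and has no monomialization.
\end{Theorem}

Theorems \ref{A} and \ref{B} follow from Theorem \ref{main}, which assumes tameness and a bound $m<p$ on a logarithmic multiplicity. In the example $m=2p+3$, so this bound is sharp up to a factor of about two. We do not decide the intermediate range. The example has one nonreduced fiber.

The invariant $m$ is a form of the invariant $\sigma_D$ of \cite{C3}. The division of the proof into preparation and toroidalization comes from \cite{C1}. So does the use of Tschirnhaus forms with ordered monomial coefficients, which goes back to Abhyankar \cite{Ab}. Testing tameness on curves is studied in \cite{KS}, and our wild discs are forms of the open disc in the sense of \cite{D}. The main new point is that the blowups which reduce $m$ preserve tameness.

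\section{An overview of the proof}

{\bf Step 1.} We construct a \emph{frame}. This is an SNC boundary on $X$ for which, at each point, one parameter $u$ of $S$ is a unit times a monomial and $du/u\neq0$. It gives an invariant $m(q)$, and we must bound $m$. This is done in Section \ref{proofs}.

{\bf Step 2.} We reduce $m$ to $1$ by blowing up $X$. A blowup preserves tameness if the ideal of its center is principal on every wild disc. A function with fewer than $p$ zeros on a wild disc has no zeros there (Section \ref{discs}). In Sections \ref{inv} and \ref{trans} this fact gives local forms for $\Phi$ and shows that our centers preserve tameness. The reduction is carried out in Section \ref{red}.

{\bf Step 3.} When $m=1$, the blowup of a point of $S$ lifts to $X$. A suitable sequence of these makes $\Phi$ toroidal (Section \ref{tor}).

\section{Notations}

From now on $X$ is a nonsingular 3 fold, $S$ is a nonsingular surface, and $\Phi:X\to S$ is dominant. In Sections \ref{discs}--\ref{tor} it is smooth over a dense open subset of $S$. The fiber over $s$ is $X_s$. In characteristic zero we put $p=\infty$. In every characteristic, $p\mid a$ means that $a=0$ in $k$.

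Points of varieties are closed points. Local coordinates are taken in the henselization, so they are defined on an \'etale neighborhood.

Suppose that an SNC divisor, the \emph{boundary}, is given. An \emph{$i$ point} lies on exactly $i$ of its components. The \emph{strata} are the connected components of the sets of $i$ points, and a \emph{2 curve} is the closure of a stratum of 2 points. A \emph{toroidal blowup} is the blowup of the closure of a stratum. Local coordinates always include equations of the boundary components, called \emph{boundary variables}. A \emph{monomial valuation} is given by nonnegative integer weights on these, not all zero.

A nonzero ideal is the product of a boundary monomial and a \emph{residual part} which no boundary variable divides. It is \emph{clean} at $q$ if its residual part does not vanish identically on the stratum of $q$.

\begin{Theorem}[Tevelev; Koll\'ar \cite{Ko2}]\label{clean}
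In any characteristic, a nonzero ideal becomes clean everywhere after a sequence of toroidal blowups whose centers consist of points which are not clean.
\end{Theorem}

The centers in \cite{Ko2} are toroidally equimultiple. Such a center is either contained in the clean locus, and can then be omitted, or disjoint from it.

\begin{Remark}\label{initial}
Suppose that $X'\to X$ is toric in local coordinates $x,y,z$, and that the boundary of $X'$ is the preimage of the boundary together with the exceptional divisors. Let $q'$ lie over the origin, and give positive weights to the boundary variables at $q'$. The resulting valuation $w$ is monomial in $x,y,z$. The product of the stratum of $q'$ with a torus is open in $\Spec\gr_w\cO_X$. Thus $q'$ gives a point $o$ of this space, at which the boundary variables of $X$ are nonzero and the variables of weight zero vanish.

If $I\cO_{X'}$ is clean at $q'$, then the order at $q'$ of its residual part on the stratum is the least order at $o$ of the forms $\ini_w(g)$, for $g\in I$ with $w(g)=w(I)$.
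\end{Remark}

We use freely the resolution of curves and of rational maps on regular surfaces, Abhyankar's lemma, and the base change and toroidal resolution of log smooth morphisms \cite{Ka1,Ka2}.

\section{Tame morphisms and wild discs}\label{discs}

\begin{Definition}\label{tame}
An \emph{arc} is a morphism $\gamma:\Spec k[[\tau]]\to S$ which takes the generic point to the generic point. Let $X_\gamma$ be the closure of the generic fiber in $X\times_S\Spec k[[\tau]]$. A \emph{model} of $X_\gamma$ is a regular scheme, proper and birational over $X_\gamma$, whose special fiber has SNC support. It is \emph{log smooth} if the logarithmic form $d\tau/\tau$ vanishes nowhere on the special fiber. $\Phi$ is {\bf tame} if $X_\gamma$ has a log smooth model for every arc $\gamma$.
\end{Definition}

When we define an arc by equations, $\epsilon$ denotes a series in $\tau$ with $\epsilon(0)=1$, chosen so that the image is Zariski dense. This is possible because $k[[\tau]]$ has infinite transcendence degree.

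At a point of the special fiber of a log smooth model, the complete local ring is $R=k[[\xi,\eta]]$, with
\[
\tau=\xi^e\ \ (p\nmid e),\qquad
\tau=\xi^e\eta^f\ \ (p\nmid(e,f)),\qquad\text{or}\qquad
\tau=\xi^e(1+\eta)\ \ (p\mid e).
\]
In the third case we call $\Spec R\to X$ a {\bf wild disc}. Its \emph{center} is the image of the closed point. The blowup of a point of one of the first two kinds is again log smooth.

A \emph{point over $\gamma$} is a closed point of the generic fiber of $X_\gamma$. Its center is its specialization in $X$, if there is one. It is \emph{wild} if $p$ divides its degree over $k((\tau))$, and \emph{tame} otherwise. All points of a wild disc are wild. In characteristic zero there are no wild points or discs, and every $\Phi$ is tame.

\begin{Lemma}\label{basic}
\begin{enumerate}
\item If $\Phi$ becomes toroidal after proper birational modifications of $X$ and $S$, then $\Phi$ is tame.
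\item If $\Phi$ is tame, then a wild point with center $q$ lies on a wild disc with center $q$.
\item Suppose that $\Phi$ is tame and $Z\subset X$ is nonsingular and does not dominate $S$. If the ideal of $Z$ is principal on every wild disc, then the blowup of $Z$ is tame over $S$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), lift the arc, take the saturated base change of the toroidal morphism, and resolve it toroidally.

For (2), repeatedly blow up the specialization of the point on a log smooth model, as long as it is not of the third kind. If this continued forever, the closure of the point would become transversal to a component of multiplicity prime to $p$. That multiplicity would be its degree.

For (3), make the ideal principal on a log smooth model by blowing up points where it is not principal. None of these points is of the third kind.
\end{proof}

Suppose that $R$ is a wild disc. Let $\sigma^e=\tau$, and let $p^r$ be the largest power of $p$ dividing $e$. Work over the completed algebraic closure of $k((\tau))$. The substitution
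\[
\xi=\sigma/(1+\zeta),\qquad \eta=(1+\zeta)^e-1
\]
identifies $\B=\{|\zeta|<1\}$ with an open subset of the generic fiber. Every point of the wild disc has a conjugate in $\B$. The ring $R[1/\xi]$ is stable under $(1+\zeta)\partial_\zeta=-\xi\partial_\xi$. We count zeros on $\B$ with multiplicity.

\begin{Lemma}\label{zeros}
If $g\in R[1/\xi]$ has fewer than $p$ zeros on $\B$, then $g$ is a power of $\xi$ times a unit of $R$.
\end{Lemma}

\begin{proof}
Write $g=\xi^lg_1$ with $g_1\in R$ prime to $\xi$. By Weierstrass preparation in $k[[\sigma,\zeta]]$, it has $p^r\ord g_1(0,\eta)$ zeros.
\end{proof}

We call such a $g$ \emph{zero free}. Its absolute value is constant on $\B$. An ideal of $R$ generated by zero free elements is principal. Nonzero functions from $S$ are zero free, and hence so are local equations of divisors which do not dominate $S$.

\begin{Lemma}\label{degree}
Suppose that $X$ is locally closed in $\PP^N\times S$ and that the closure of its generic fiber has degree $e$. If $p>\max\{e,e(e-1)\}$, then $\Phi$ is tame.
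\end{Lemma}

\begin{proof}
Let $C\subset\PP^N_{k((\tau))}$ be the closure of the generic fiber of $X_\gamma$. Choose general coordinates, and a general projection $C\to\PP^1$. It has degree $e$ and at most $e(e-1)$ branch points, as we see from the discriminant of a plane model. Let $H\subset\PP^1$ consist of the branch points and the images of the zeros of the coordinates. Every point of $H$ has degree $<p$.

Blow up points of the closure of $H$ in $\PP^1_{k[[\tau]]}$ until it makes SNCs with the special fiber. The result is log smooth, also with $H$ in the boundary. By Abhyankar's lemma its normalization in $C$ is Kummer log \'etale over it, since $e<p$. The ratios of the coordinates are units off the boundary, so a toroidal resolution of this normalization maps to $\PP^N$. The part which lies over $X_\gamma$ is a log smooth model.
\end{proof}

The next lemma produces wild points from the vanishing of a logarithmic Jacobian.

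\begin{Lemma}\label{test}
Suppose that $W$ is a normal variety, $E$ is a prime divisor on $W$, and $t,g$ are regular functions, at least one of which vanishes on $E$. Suppose that their initial forms along $E$ are algebraically independent, and that the logarithmic form $\frac{dt}t\wedge\frac{dg}g$ vanishes along $E$. Then $k$ has positive characteristic.

For a general point $o\in E$ there are an arc of the $(t,g)$ plane, an element $f\in\hat\cO_{W,o}$ and $c>0$ with the following property. There exist points of $W$ over the arc with center $o$, and all of them satisfy
\begin{equation}\label{pth}
|\tau-f^p|\le|\tau|^{1+c}.
\end{equation}
These points are wild, and \eqref{pth} cannot hold on a wild disc.
\end{Lemma}

\begin{proof}
Let $x=0$ be an equation of $E$ at $o$. Choose a basis $\pi,\rho$ of the group generated by $t,g$, such that $\rho$ is a unit and $\pi=x^e\kappa$, with $\kappa$ a unit and $e>0$. Then $\rho$ is not constant on $E$.

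If $d(\rho|_E)=0$, then $\rho-\rho(o)\equiv f^p \bmod x$ for some $f$. Take the arc $\rho=\rho(o)+\tau$, $\pi=\tau^{e+1}\epsilon$.

Otherwise the hypothesis gives $p\mid e$, and $d\kappa\wedge d\rho=0$ on $E$. Hence $\kappa\equiv f_0^p \bmod (x,\rho-\rho(o))$ for some $f_0$. Take the arc $\pi=\tau$, $\rho=\rho(o)+\tau\epsilon$, and $f=x^{e/p}f_0$.

Neither case can occur in characteristic zero. In both cases the equation of the arc defines a formal hypersurface through $o$ which is not contained in $E$, so the points exist. They satisfy \eqref{pth} with $c=1/e$, and so $p$ divides the order of $\tau$. On a wild disc, \eqref{pth} would make $1+\eta$ a $p$-th power modulo $\xi$.
\end{proof}

\section{The invariant $m$}\label{inv}

\begin{Definition}
A {\bf frame} on $\Phi$ consists of a reduced curve $\Delta\subset S$ such that $\Phi$ is smooth over $S-\Delta$, an SNC divisor $D$ on $X$ with $\Phi(D)\subset\Delta$, and a germ $G_s$ of an SNC curve through each $s\in\Delta$, with the following properties.
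\begin{enumerate}
\item[(F1)] Over a neighborhood of $s$, the divisor $D_s=D\cup\Phi^{-1}(G_s)$ is SNC, and those of its components which map into $\Delta$ belong to $D$.
\item[(F2)] For each $q\in X_s$, some branch of $G_s$ has an equation $u$ such that $du/u$ is nonzero at $q$ in $\Omega_X(\log D_s)$.
\item[(F3)] On a cofinite subset of each component of $\Delta$, either $G_s$ is always the germ of $\Delta$, or $G_s$ is always transversal to $\Delta$ and has equation $h-h(s)$, for a fixed rational function $h$.
\end{enumerate}
\end{Definition}

At points of $X_s$, the boundary will mean $D_s$. A stratum of $D_s$ of codimension $\ge2$ is either part of a stratum of $D$ of the same dimension, or contained in $X_s$. So toroidal blowups are globally defined. They give new frames, the exceptional divisor being added to $D$. They preserve tameness by Lemma \ref{basic}(3).

\emph{In Sections \ref{inv}--\ref{tor} we suppose that $\Phi$ is tame and has a frame.}

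Let $q\in X_s$, and complete $u$ of (F2) to regular parameters $u,v$ at $s$. The coefficients of $\frac{du}u\wedge dv$ generate the same ideal as the functions $\delta v$, where $\delta$ runs through the logarithmic derivations with $\delta u=0$. Write this ideal as $MJ$, with $M$ a boundary monomial and $J$ the residual part.

$J$ is the coefficient ideal of a generator $\theta$ of the logarithmic vector fields tangent to the fibers. It is the same for $D$ as for $D_s$. Indeed, an additional boundary variable $y$ occurs with exponent $1$ in the pullback of an equation of $G_s$, so $\theta(y)/y$ is a combination of the other coefficients. Thus $J$ is an ideal sheaf on $X$.

\begin{Definition}
$m(q)$ is one plus the order at $q$ of the restriction of $J$ to the stratum of $q$. We put $m(q)=1$ if $\Phi(q)\notin\Delta$. The frame is \emph{prepared} if $m=1$ everywhere, that is, if $J=\cO_X$.
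\end{Definition}

A toroidal blowup does not change $m$ above a point where $m$ is finite. We can make $m$ finite everywhere by toroidal blowups whose centers lie in the set $m=\infty$. To see this, apply Theorem \ref{clean} to $J$ and $D$. On a stratum of $D$, the ideal $J$ then vanishes on components of only finitely many fibers of $h\circ\Phi$. Only finitely many $s$ remain, and we apply the theorem to these $D_s$. We call this operation \emph{cleaning}.

If some exponent of $u$ at $q$ is prime to $p$, we choose coordinates in which $u$ is a boundary monomial. Otherwise, by (F2), we may choose them so that
\begin{equation}\label{wildu}
u=x^a(1+y)\ \text{ at a 1 point},\qquad u=x^ay^b(1+z)\ \text{ at a 2 point}.
\end{equation}
Let $n$ be the largest common divisor of the exponents which is prime to $p$. Put $t=u^{1/n}$, and let $t_0$ be the monomial part of $t$. There is a unique series $P=P(t)$ such that $g=v-P$ has no term which is a power of $t_0$. We have:
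\begin{equation}\label{indep}
\text{$\ini_w(t)$, $\ini_w(g)$ are algebraically independent for all monomial $w$.}
\end{equation}
Indeed, if $w(t)>0$, a relation would make $\ini_w(g)$ a constant times a rational power of $t$. The exponent would be an integer, since $t$ is not a proper power, contrary to the choice of $P$. If a boundary variable does not occur in $u$, then the restriction of $g$ to that component is algebraic over $k((t))$. It is zero by the same argument. This settles the case $w(t)=0$.

In this last situation $P$ is an algebraic series. Otherwise we can truncate $P$ at a high order without changing the initial forms in question. We do so whenever $g$ has to be defined on an \'etale neighborhood, as in Lemma \ref{test}.

\begin{Lemma}\label{puiseux}
$M$ divides $g$. Thus $v=P(t)+MF$, where no boundary variable divides $F$.
\end{Lemma}

\begin{proof}
For a boundary component $E$ we have $\ord_Eg\le\ord_EM$. If the inequality were strict, Lemma \ref{test} would give a wild point on no wild disc, contrary to Lemma \ref{basic}(2).
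\end{proof}

\begin{Lemma}\label{equi}
Suppose that $m(q)$ is finite and that $p$ divides all exponents of $u$. Then either $m(q)=1$, or $q$ is a 1 point and $F(0,y,z)$ is a unit times $(z-\varphi(y))^l$, with $\varphi(0)=0$ and $l\ge2$.
\end{Lemma}

\begin{proof}
Consider an arc on which $u$ has order prime to $p$. Every point over it with center $q$ is wild, and so lies on a wild disc. Comparing $du/u$ with $d\tau/\tau$, we see that the variable in the unit factor of \eqref{wildu} restricts to a uniformizer on the curve $\xi=0$ of this disc.

Suppose that $q$ is a 2 point, and $M=x^cy^d$. On the $z$ axis $J$ is generated by $cF$ and $dF$. So $F(0,0,z)\ne0$, and it suffices to show that $F$ is a unit. If it is not, then for large $N$ there are points with center $q$ over the arc $t=\tau$, $g=\tau^N\epsilon$. On a wild disc through one of them, $x$, $y$ and $F$ are zero free nonunits, so they vanish on $\xi=0$. As $z$ is a uniformizer there, $F(0,0,z)=0$, a contradiction.

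Now let $q$ be a 1 point, with $t_0=x^{p^r}$ and $M=x^c$. Suppose that $F$ is not a unit. Choose $j/n'$ with $p\nmid n'$ and $0<\lambda=p^rj/n'-c<1$. The equation of the arc $t=\tau^{n'}$, $g=\tau^j\epsilon$ has the form $F=x^\lambda\cdot{\rm unit}$. It has solutions with center $q$ and $x\neq0$. On a wild disc through one of them we have $|F|=|x|^\lambda>|x|$, so $F(0,y,z)$ is zero free. Each of its irreducible factors therefore vanishes on $\xi=0$. The image of $\xi=0$ is a curve $z=\varphi(y)$, which gives the stated form. If $l=1$ then $m(q)=1$.

Suppose finally that $F$ is a unit. If $p\nmid c$ then $m(q)=1$. Let $p\mid c$. We have $p^r\nmid c$ by the choice of $P$. Take a basis $\pi,\rho$ of the group generated by $t,g$, with $\rho$ a unit and $\pi=x^e\cdot{\rm unit}$, where $e=(p^r,c)$. Then $t=\pi^{p^r/e}\rho^j$, and $p$ divides both $e$ and $p^r/e$. By \eqref{indep} there are points with center $q$ over the arc $\pi=\tau$, $\rho=\rho(q)+\tau\epsilon$, and they are wild.

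On a wild disc through one of them, consider the coefficient of $d\eta$ at the origin. It is zero for $dx$ and $d\rho/\rho$, hence for $dt/t$ and $dy$. It is nonzero for $d\pi/\pi$, hence for $dg/g=dF/F$. Therefore $F_z(q)\ne0$ and $m(q)=1$.
\end{proof}

\begin{Lemma}\label{normal}
Suppose that $2\le m=m(q)<p$. There are coordinates at $q$ of one of the following types.
\[
\begin{array}{lllll}
{\rm(a)}&\text{1 point},&u=x^a,&p\nmid a,&\delta=\partial_y,\\
{\rm(b)}&\text{1 point},&u=x^a(1+y),&p\mid a,&\delta=x\partial_x,\\
{\rm(c)}&\text{2 point},&u=x^ay^b,&p\nmid(a,b),&\delta=bx\partial_x-ay\partial_y.
\end{array}
\]
In {\rm(c)} one of $a,b$ may be zero. We have $MJ=(v_z,\delta v)$. Writing $v=\sum v_j(x,y)z^j$, the series $v_m/M$ is a unit, $v_{m-1}=0$, and
\[
b_0=\delta(v_0)/M,\qquad b_j=v_j/M\quad(1\le j<m)
\]
are nonunits. In type {\rm(b)}, $x$ divides all $b_j$.
\end{Lemma}

\begin{proof}
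A 3 point with finite $m$ has $m=1$, so Lemma \ref{equi} leaves these three types. On the stratum, $J$ is $(F_y,F_z)$ in type (a), and $(F_z,cF)$ for a constant $c$ in types (b) and (c). Since $m<p$, the series $F(0,0,z)-F(q)$ has order $m$. In type (a) this requires a linear change of $y,z$, and in type (b) it uses Lemma \ref{equi}. Now replace $z$ by $z-\psi(x,y)$, where $z=\psi$ solves $\partial_z^{m-1}F=0$. In type (b) this makes $\varphi=0$.
\end{proof}

We call these \emph{normal coordinates}, and write $T$ for the surface $z=0$. Put $f=y$ in type (a) and $f=x$ in type (b). In type (c) choose $f=x^iy^j$ so that $t,f$ is a basis of the group of Laurent monomials. In each case $t$ and $f$ determine $x$ and $y$.

\begin{Lemma}\label{polar}
On a wild disc with center near $q$, the function $f$ takes each value at most $m$ times, and $v_z$ is zero free.
\end{Lemma}

\begin{proof}
The functions $t$ and $v$ are constant on $\B$. A value of $f$ fixes $x$ and $y$, and Weierstrass preparation leaves at most $m$ values of $z$, counted with multiplicity. So $f-f(0)$ has $d\le m<p$ zeros, and $\partial_\zeta f$ has $d-1$ zeros. By Lemma \ref{zeros}, $\partial_\zeta f$ has none. At a zero of $v_z$ the fiber would be tangent to $\partial_z$, and $\partial_\zeta f$ would vanish.
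\end{proof}

In characteristic $p$ the series $v_0-P$ can have terms which are killed by $\delta$, and so are invisible in $J$. The next lemma bounds them.

\begin{Lemma}\label{bound}
Suppose that $w$ is the order along a boundary curve of $T$. Then
\[
w(v_0-P)\ge w(M)+\min\Bigl\{w(b_0),\ \frac m{m-1}\,w(b_1)\Bigr\}.
\]
\end{Lemma}

\begin{proof}
Suppose not. Then $w(b_1)>0$ by Lemma \ref{puiseux}. Take a root $z=z_0$ of $v_z$ of largest value for an extension of $w$. The Newton polygon of $v_z$ gives
\[
w(v_jz_0^j)\ge w(v_1z_0)\ge w(M)+\tfrac m{m-1}w(b_1)\qquad(j\ge1).
\]
Let $\Pi$ be the normalization of the corresponding component of $v_z=0$, and let $E\subset\Pi$ be the curve given by $w$. Along $E$ the functions $g$ and $v_0-P$ have the same initial form, which is independent of that of $t$, as in \eqref{indep}. Since $w(\delta v_0)>w(v_0-P)$, the form $\frac{dt}t\wedge\frac{dg}g$ vanishes along $E$.

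Lemma \ref{test} gives a wild point of $\Pi$. It lies over the generic point of $\Pi$, so it is also a wild point of $X$. It satisfies $v_z=0$, contrary to Lemmas \ref{basic}(2) and \ref{polar}.
\end{proof}

\section{The invariant $m$ under monoidal transforms}\label{trans}

Throughout this section $2\le m=m(q)<p$, and the $b_j$ are not all zero.

\begin{Definition}
The point $q$ is \emph{nice} if it has type (b), or if there are normal coordinates in which every nonzero $b_j$ is a unit times a monomial in $x,y$, and one of the following holds. We disregard units, and the $b_j$ which are zero.
\begin{enumerate}
\item[(N1)] Only boundary variables occur, and the fractional monomials $b_j^{1/(m-j)}$ $(j\ge0)$ are totally ordered by divisibility.
\item[(N2)] $q$ has type (a), and $(yb_0)^{1/m}$ and the $b_j^{1/(m-j)}$ $(j\ge1)$ are divisible by $y$ and totally ordered by divisibility.
\end{enumerate}
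A nonsingular center through $q$ is \emph{permissible} at $q$ in the following cases.
\begin{enumerate}
\item[(A)] $q$ has type (a) and is the center, or (N2) holds and the center is $y=z=0$.
\item[(B)] $q$ has type (b) or (N1) holds, and the center is $x=z=0$, where $x$ is a boundary variable dividing all $b_j$.
\end{enumerate}
A center is permissible if it is permissible at all of its points.
\end{Definition}

\begin{Theorem}\label{keep}
The blowup of a permissible center is tame.
\end{Theorem}

\begin{proof}
By Lemma \ref{basic}(3) we must show that the ideal of the center is principal on a wild disc $R$ with center $q$.

In case (A), $x$ and $F$ are constant on $\B$. For general $\lambda\in k$, the series $F-F(q)$ has order $m$ on each of the lines $x=y=0$ and $x=z-\lambda y=0$. So $y$ and $z-\lambda y$ have at most $m$ zeros on $\B$, and are zero free. This proves the assertion.

In case (B), suppose that $(x,z)R$ is not principal. As $x$ is zero free,
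\begin{equation}\label{np}
z=\xi^lz_1,\qquad \xi^{l+1}\mid x,\qquad z_1\text{ is a nonunit prime to }\xi.
\end{equation}
In particular $z$ has zeros on $\B$. Since $z$ divides $v-v_0$, it is enough to show that $v-v_0$ is zero free, or to reach some other contradiction.

\smallskip
{\bf Case 1.} \emph{$q$ has type {\rm(a)} or {\rm(c)}, $b_0\ne0$, and $b_0^{1/m}$ divides $b_1^{1/(m-1)}$.} We allow $b_1=0$. By Lemma \ref{bound}, $Mb_0=\delta v_0$ divides $v_0-P$.

In type (a), after a change of $y$, this gives $v_0-P=x^\alpha(c+y)$ with $c\in k$. In type (c), after multiplying $x,y$ by units, it gives $v_0-P=ct^if^e$ with $c\ne0$ and $p\nmid e$. Here $|f/f(0)-1|<1$ on $\B$, so $f^e$ determines $f$. In both types $v-v_0$ has at most $m$ zeros by Lemma \ref{polar}, and so it is zero free.

\smallskip
{\bf Case 2.} \emph{$q$ has type {\rm(a)} or {\rm(c)}, and Case 1 does not hold.} By (N1), the minimum in Lemma \ref{bound} is then its second term, for each boundary curve. Since $x\mid b_1$, we get $v_0=P+xv_1H$ for a series $H$. If $v_1=0$, then $v-v_0=g$ is constant on $\B$. It is nonzero, because $v_z$ is, and so it is zero free.

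Let $v_1\neq0$. The $v_j$ with $1\le j\le m$ have constant absolute value on $\B$. So does $v_z$, by Lemma \ref{polar}, and evaluating at a zero of $z$ gives $|v_z|=|v_1|$. The values of $|z|$ on $\B$ are dense in an interval $[0,\varrho)$. For all but finitely many of them, the nonzero terms $jv_jz^{j-1}$ with $j\le m$ have distinct absolute values, and the terms with $j>m$ are smaller than the term with $j=m$. Hence $|v_jz^{j-1}|<|v_1|$ on $\B$ for all $j\ge2$, and
\[
g/v_1=z\cdot{\rm unit}+xH
\]
in $R$. By \eqref{np} the right side is nonzero and has zeros on $\B$. This is impossible, as $g$ is constant on $\B$.

\smallskip
{\bf Case 3.} \emph{$q$ has type {\rm(b)}.} For large $N$, the series $F_N=F-t^N\epsilon(t)/M$ is zero free on $\B$, since $MF_N$ is a nonzero constant. Its Weierstrass polynomial in $z$ is congruent to $z^m$ modulo $x$. The discriminant of this polynomial is a unit times a power of $x$. Otherwise there would be a point with center $q$ and $v_z=0$ over the arc $t=\tau$, $g=\tau^N\epsilon$. It would be wild, contrary to Lemma \ref{polar}.

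By Abhyankar's lemma the roots lie in $k[[x^{1/n'},y]]$, with $p\nmid n'$. A root of order $\lambda<1$ in $x$ differs from one of its conjugates in its leading term. The difference divides the discriminant, so the root is $x^\lambda$ times a unit. The $r$ roots of order $\ge1$ give a factor
\[
z^r+xc_1z^{r-1}+\dots+x^rc_r,\qquad c_i\in k[[x,y]],
\]
of $F_N$. By \eqref{np} this factor is zero free only if $r=0$. So all roots have order $<1$.

It follows that $v_0-P=Mx^\alpha\cdot{\rm unit}$ with $0<\alpha<m$, and that $\ord_xb_1>\alpha-1$. Thus $\ord_xb_1\ge\alpha$, and Lemma \ref{bound} gives $\ord_xb_0\le\alpha$. As $\delta=x\partial_x$, the order $e$ of $v_0-P$ is prime to $p$. After multiplying $x$ by a unit and adjusting $y$, we have $v_0-P=cf^e$. Then $v-v_0$ is zero free, as in Case 1.
\end{proof}

A permissible blowup is toric in normal coordinates, and it preserves (F2). So it gives a new frame.

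\begin{Theorem}\label{drop}
Suppose that $X'$ is obtained by blowing up a permissible center through $q$ and cleaning, and that $q'$ lies over $q$. Then $m(q')\le m$. Suppose that equality holds.
\begin{enumerate}
\item In case {\rm(A)}, and in case {\rm(B)} with {\rm(N1)}, $q'$ lies on the strict transform of $T$. Let $L\in\{x,y\}$ generate the ideal of the center at $q'$. Then $z/L$ is part of a system of normal coordinates at $q'$, and up to units
\[
b_j'=b_j/L^{m-j}\quad(j\ge1),\qquad
b_0'=\begin{cases}b_0/L^{m-1}&\text{in case {\rm(A)}},\\ b_0/L^m&\text{in case {\rm(B)}}.\end{cases}
\]
If the center is a curve, then {\rm(N1)} holds at $q'$.
\item If $q$ has type {\rm(b)}, then so does $q'$. It lies on a curve which dominates the center, along which the invariant is $m$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Take $w$ and $o$ for $q'$ as in Remark \ref{initial}. The point $q'$ lies on the strict transform of $T$ if and only if $z(o)=0$.

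In case (A), the logarithmic derivations on $X'$ which kill $u$ are generated by $L\partial_y$ and $L\partial_z$, where $L$ generates the ideal of the center. So $J'$ is the residual part of $J\cO_{X'}$. We have $w(y)=w(z)$ and $w(J)\le(m-1)w(z)$. The relevant initial forms thus have degree $\le m-1$ in $y,z$, and $m(q')\le m$.

If equality holds, then $w(J)=w(v_z/M)=(m-1)w(z)$. The $(m-2)$-nd $z$ derivative of $\ini_w(v_z/M)$ must vanish at $o$. It is a nonzero constant times $z$, since $v_{m-1}=0$.

In case (B) with (N1), the derivations are generated by $L\partial_z$ and $\delta$, and $w(L)=w(z)$. So $J'$ is the residual part of $(Lv_z,\delta v)$. For $j\ge1$ we have $w(\delta(v_j)z^j)\ge w(zv_z)$. If $w(\delta v)<w(zv_z)$, then $\ini_w(\delta v)=\ini_w(Mb_0)$ does not vanish at $o$, and $m(q')=1$.

Otherwise restrict $\ini_w(v_z)$ to the $z$ line through $o$. As the $v_j$ are units times boundary monomials, or zero, we get a nonzero polynomial of degree $\le m-1$ with no term in $z^{m-2}$. Its order at $o$ is at most $m-1$. Equality forces it to be $cz^{m-1}$, with $z(o)=0$.

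In both cases equality gives $M'=ML^m$. The formulas in (1) follow by substitution, and they show that (N1) holds after the blowup of a curve.

Now let $q$ have type (b). General points of the center satisfy (N1), so the bound holds over them. All exponents of $u$ at $q'$ are divisible by $p$. If $m(q')>1$, Lemma \ref{equi} gives a curve $Z'$ through $q'$ and an integer $l$, such that $F'$ is a unit times the $l$-th power of an equation of $Z'$ on the boundary. The form $du/u=dy/(1+y)$ is nonzero on $Z'$, so $Z'$ dominates the center. Along $Z'$ the invariant is $l$ if $p\nmid l$, and exceeds $l$ otherwise. A general point of $Z'$ shows that $l\le m<p$. Hence $m(q')=l$.
\end{proof}

Under a toroidal blowup, normal coordinates pull back with the same $z$ and the same $b_j$. Nice points therefore remain nice.

\section{Reduction of $m$}\label{red}

Throughout this section $m$ is the maximum of $m(q)$, and $2\le m<p$. Let $\Sigma$ be the set of points where the maximum is attained.

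We first remove surfaces from $\Sigma$. If all $b_j$ vanish at a point of $\Sigma$, then $J=(z^{m-1})$ there. Let $H$ be a prime divisor along which $J$ vanishes to order $m-1$. Every point of $H$ lies in $\Sigma$, and an equation of $H$ divides $\partial_z^{m-2}(v_z/M)$, which is a unit times $z$. So $H=T$ locally and all $b_j$ vanish. Add $H$ to $D$. This gives a frame in which $M$ is replaced by $Mz^m$, and $J$ is trivial along $H$. We may thus suppose that at each point of $\Sigma$ some $b_j$ is nonzero. This persists under blowups.

By Lemma \ref{normal}, at each point $q$ either $J$ is trivial, or $\partial_z^{m(q)-1}(v_z/M)$ is a unit. Here $\partial_z$ is logarithmic and kills $u$. So $\Sigma$ is closed in each fiber $X_s$, and closed over each of the cofinite sets of (F3). In each of these pieces it lies locally in the set $z=b_0=\dots=b_{m-1}=0$. Thus $\Sigma$ is constructible, of dimension $\le1$. A \emph{curve of $\Sigma$} will mean an irreducible closed curve whose general point is in $\Sigma$.

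\begin{Lemma}\label{curves}
A curve $Z$ of $\Sigma$ is contained in $\Sigma$, and its general point is nice. At a nice point, either $Z$ is $x=z=0$ for a boundary variable $x$ dividing all $b_j$, or {\rm(N2)} holds and $Z$ is $y=z=0$.
\end{Lemma}

\begin{proof}
Let $q$ be a general point of $Z$. Then $Z\subset T$ near $q$. If $Z$ lies in a boundary component $x=0$, then at nearby general points of $Z$ each nonzero $b_j$ is a unit times a positive power of $x$. So (N1) holds.

Otherwise $Z$ dominates a component of $\Delta$, and $u=x=h-h(s)$, $M=1$. We claim that $dx\ne0$ on $Z$. Suppose not, and choose $v$ to be an equation of $\Delta$. The normalization $\Pi$ of a component of $v_z=0$ at $q$ contains a curve over $Z$. If $v\ne0$ on $\Pi$, then Lemma \ref{test} applies to $u,v$ along this curve, and contradicts Lemma \ref{polar}. So $v$ vanishes at all $m-1$ roots of $v_z$. If $v$ has $r$ distinct roots in $z$, they account for only $m-r$ of these. Hence $r=1$, and $v$ is a unit times $z^m$. Then all $b_j$ vanish, which we have excluded. This proves the claim.

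We can now choose $y$ so that $Z$ is $y=z=0$. At nearby general points of $Z$ each nonzero $b_j$ is a unit times a power of $y$. Since $J$ has order $m-1$ there, (N2) holds.

In both cases all logarithmic derivatives of order $<m-1$ of elements of $J$ vanish on $Z$. So every point of $Z$ is in $\Sigma$, and $z$ and the $b_j$ vanish on $Z$ there. This proves the last assertion under (N1) or (N2). Two branches $x=z=0$ and $y=z=0$ cannot belong to the same $Z$, since they do not lie in the same boundary components.

At a point $q$ of type (b), blow up $x=z=0$ near $q$ and clean, and repeat this at the points of $\Sigma$ over $q$. By Theorem \ref{drop}(1), the orders of the $b_j$ over a general point of the curve drop each time. By Theorem \ref{drop}(2), after finitely many steps no point of $\Sigma$ lies over $q$. The strict transform of any other curve of $\Sigma$ through $q$ would contain such a point.
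\end{proof}

In particular, only finitely many points of $\Sigma$ are not nice. By the \emph{elementary transform} at such a point $q$ we mean the blowup of $q$ if it is a 1 point, or of the 2 curve through $q$ if it is a 2 point.

\begin{Lemma}\label{chain}
There is no infinite sequence $q_0,q_1,\dots$ of points with invariant $m$ which are not nice, where $q_{i+1}$ lies over $q_i$ after the elementary transform at $q_i$ and further toroidal blowups.
\end{Lemma}

\begin{proof}
By Theorem \ref{drop} the $q_i$ are infinitely near points of a fixed surface $T$, and the $b_j$ change only by boundary monomials. For large $i$, the nonzero $b_j$ and the boundary together define an SNC curve at $q_i$.

If all $q_i$ with large $i$ are 2 points, the $b_j$ are simply pulled back. Finitely many fractional monomials in two variables become totally ordered after enough blowups of corners, so (N1) is reached.

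Otherwise there are 1 points $q_i$ with $i$ arbitrarily large. At each of them the SNC curve has a branch outside the boundary, since (N1) fails. So the $q_i$ eventually follow one nonsingular branch $y=0$, transversal to the boundary $x=0$. Write $x^\alpha y^\beta$ for any of the fractional monomials in (N2). Each step replaces $(\alpha,\beta)$ by $(\alpha+\beta-1,\beta)$. As $\alpha$ stays nonnegative, $\beta\ge1$. After enough steps the monomials are totally ordered, and (N2) is reached.
\end{proof}

\begin{Theorem}\label{prepare}
Suppose that $m(q)<p$ for all $q$. Then a sequence of blowups of $X$, with nonsingular centers lying over $\Delta$, gives a tame morphism with a prepared frame.
\end{Theorem}

\begin{proof}
By induction it suffices to make $\Sigma$ empty. All the blowups below are toroidal or permissible. By Theorems \ref{keep} and \ref{drop} they preserve tameness, and the bound $m$ holds after each cleaning.

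Perform the elementary transforms at all points of $\Sigma$ which are not nice, clean, and repeat. A new point which is not nice lies over an old one. By Lemma \ref{chain} and K\"onig's lemma, after finitely many steps all points of $\Sigma$ are nice.

By Lemma \ref{curves}, the curves of $\Sigma$ which have the form $y=z=0$ of (N2) at one point have this form at all of their points. They are disjoint and permissible. Blow them up and clean. Now every point of $\Sigma$ has type (b) or satisfies (N1). At such a point some boundary variable $x$ divides all $b_j$, and $x=z=0$ lies in $\Sigma$. So $\Sigma$ is a union of permissible curves. By Theorem \ref{drop} this remains true if we blow up one of them and clean.

A \emph{round} consists of blowing up, in any order, the strict transforms of all curves which are in $\Sigma$ when the round begins, cleaning after each blowup. At a point satisfying (N1), let $x^\alpha y^\beta$ be the least of the $b_j^{1/(m-j)}$, and call $\max\{\alpha,\beta\}$ the \emph{height}. It is a positive multiple of $1/m!$. We claim that after a round every point of $\Sigma$ over this point has smaller height, in the induced coordinates.

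Follow the exponents of the least monomial along the boundary curves of the transform of $T$, allowing them to become negative. Blowing up $x=z=0$ replaces $\alpha$ by $\alpha-1$. A corner at which both exponents are nonnegative is clean. So cleaning blows up a corner only if one exponent is negative, and the exponent of the new curve, which is their sum, is then less than the height. Each of the original curves with positive exponent is blown up during the round. This proves the claim.

The heights are bounded for suitable choices of coordinates, since one choice serves for all but finitely many points of each curve. After finitely many rounds no point of $\Sigma$ lies over a point which satisfied (N1). By Theorem \ref{drop}(2), none lies over the remaining points of type (b) either.
\end{proof}

\section{Toroidalization}\label{tor}

Suppose that the frame is prepared, and that $v=Q(t)+MF'$ at $q$, for some series $Q$ and $F'$. Since $J$ is trivial,
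\begin{equation}\label{dich}
\text{$F'$ is a unit, or a nonboundary coordinate $z$ with $\tfrac{du}u\wedge dz\ne0$ at $q$.}
\end{equation}

\begin{Lemma}\label{lift}
Suppose that the frame is prepared and that $S_1\to S$ is the blowup of $s\in\Delta$. There is a sequence $X_1\to X$ of blowups with nonsingular centers over $s$, such that $X_1\to S_1$ is a tame morphism. It has a prepared frame, given by the total transforms of $\Delta$ and $G_s$.

On $k(S)$, each monomial valuation of $X_1$ agrees with a monomial valuation of $X$, or with a monomial valuation of $S_1$ for the total transform of $G_s$.
\end{Lemma}

\begin{proof}
Make the ideal $(u,v)\cO_X$ clean by Theorem \ref{clean}. For monomial $w$ we have $w(v)=\min\{w(P),w(M)\}$ by \eqref{indep}. So at each point one of $u,P,M$ divides the other two. The ideal is generated by a boundary monomial unless $M$ divides both $u$ and $P$, and $v/M$ is not a unit. In that case \eqref{dich} gives $v=Mz$, and the residual part is $(z,u/M)$.

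Its zero set is a union of nonsingular curves, locally $x=z=0$ with $x$ a boundary variable dividing $u/M$. Blow up one of these. The functions $x$ and $z=v/M$ are zero free on wild discs, so tameness is preserved. The form $\frac{du}u\wedge\frac{dv}v$ is nonzero for the boundary enlarged by $z=0$, and the blowup is toroidal for that boundary. Off the strict transform of $z=0$ the frame is therefore prepared, and $(u,v)$ is principal. On it we have $v=Mxz_1$, so the frame is prepared and the residual part is $(z_1,u/Mx)$. After finitely many steps $(u,v)$ is generated by a boundary monomial everywhere.

If $u\mid v$, then $u$ is an equation of the exceptional curve of $S_1$. Otherwise $v$ and $u/v$ are equations of branches of the total transform of $G_s$. One of them has nonzero logarithmic differential, since their product does. So (F2) holds. The ideal $J$ is not changed by replacing $S$ with $S_1$.

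Toroidal blowups create no new monomial valuations. A new one created by the blowup of $x=z=0$ satisfies $0<w(z)\le w(x)$. The initial forms of $u$ and $v=Mz$ are independent, and $w(v)\le w(u)$. So its restriction is monomial in $v$ and $u/v$.
\end{proof}

\begin{Lemma}\label{final}
Suppose that the frame is prepared and that $C_s$ is a germ of an SNC curve at $s$ which contains $\Delta$ and $G_s$. Suppose that every component of $D_s$ meeting $X_s$ induces on $k(S)$ a monomial valuation for $C_s$. Then $\Phi$ is toroidal with respect to $C_s$ at all points of $X_s$.
\end{Lemma}

\begin{proof}
Choose $v$ so that $C_s$ is $u=0$ or $uv=0$. Along each boundary component the initial forms of $u$ and $v$ are independent. Hence $M$ divides $P$, and \eqref{dich} applies to $v=MF'$.

If $C_s$ is $u=0$, then $M=1$ and $\frac{du}u\wedge dv$ is nonzero. If $C_s$ is $uv=0$, then its preimage is $D_s$, or $D_s$ together with $z=0$. In either case $\frac{du}u\wedge\frac{dv}v$ is nonzero.
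\end{proof}

\begin{Theorem}\label{main}
Suppose that $\Phi$ is tame and has a frame with $m(q)<p$ for all $q$. Then $\Phi$ has a toroidalization with respect to the preimage of $\Delta$, with all centers lying over $\Delta$.
\end{Theorem}

\begin{proof}
By Theorem \ref{prepare} we may suppose that the frame is prepared. Let $\Xi$ be the finite set consisting of the singular points of $\Delta$, the exceptions to (F3), and the points which are images of components of $D$. At all other points of $\Delta$, Lemma \ref{final} applies with $C_s=\Delta\cup G_s$.

For $s\in\Xi$, choose a point of $X_s$ on each stratum which meets $X_s$, and take $P$ algebraic there. Let $C$ be a curve which contains $\Delta$, $G_s$ and the finitely many branches $u=t^n$, $v=P(t)$ so obtained. Make the total transform of $C$ SNC over $s$ by blowing up points.

We claim that each monomial valuation $w$ on these strata restricts to a monomial valuation for this total transform. If not, then after blowups of corners the center of its restriction is a nonsingular point of the total transform. Adjoin $t$ to the henselization at that point. We get a regular local ring in which $t$ and $v-P(t)$ are units times powers of the same parameter. This contradicts \eqref{indep}.

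Lift these blowups by Lemma \ref{lift} and apply Lemma \ref{final}. We are reduced to the case where, for each $s\in\Delta$, the morphism is toroidal along $X_s$ with respect to a germ $C_s\supset\Delta$. It remains to remove the branches of $C_s$ which are not in $\Delta$.

Put $D=\Phi^{-1}(\Delta)_{\rm red}$ and let $G_s$ be the germ of $\Delta$. Suppose that $\Delta$ is $u=0$ and $C_s$ is $uv=0$. As $\Phi$ is smooth over $S-\Delta$, at a point of $X_s$ the function $v$ is a monomial in the variables of $D$, times a unit or a single further coordinate. So the new frame is prepared. Its monomial valuations at points of $X_s$ restrict to monomial valuations in $u,v$, with $w(v)\le Nw(u)$ for a fixed $N$. These become monomial for the total transform of $\Delta$ after $N$ blowups at the point over $s$ on the strict transform of $v=0$.

Do this at those of the finitely many points which are images of components of $D$ where $C_s\ne\Delta$. Lemmas \ref{lift} and \ref{final} now finish the proof.
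\end{proof}

In characteristic zero, resolution \cite{H} makes $\Delta$ and $\Phi^{-1}(\Delta)$ SNC. This gives a frame with $G_s=\Delta$, and after cleaning Theorem \ref{main} applies. So it contains the toroidalization theorem of \cite{C1}.

\section{Proofs of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{B} and Corollary \ref{plane}]
Clearly (1) implies (2), and (2) implies (3) by Lemma \ref{basic}. Suppose that $\Phi$ is tame. Choose a curve $\Delta$ such that $\Phi$ is smooth over $S-\Delta$. The critical locus has finite fibers over $\Delta$, and $d\Phi$ has rank $1$ on it.

Choose a rational function $h$ such that $dh$ is nonzero on each component of $\Delta$, and $d(h\circ\Phi)$ is nonzero at a general point of each critical curve. For all but finitely many $s\in\Delta$, the germ $G_s$ of $h=h(s)$ is transversal to $\Delta$ and has nonsingular pullback. At the other points a general nonsingular germ $G_s$ has nonsingular pullback. With $D=\emptyset$ this is a frame, and $m(q)$ is the multiplicity of the fiber at $q$. Theorem \ref{main} gives (1). The corollary follows from Lemma \ref{degree}.
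\end{proof}

\begin{Lemma}\label{mbound}
Suppose that $\Phi$ has a frame, and that every boundary variable at $q$ occurs in $u$. Suppose that there are regular parameters $x_1,x_2,x_3$ in $\cO_{X,q}$, including equations of the boundary, whose degrees as functions on the generic fiber have sum $e<p$. Then after cleaning $m(q')\le e$ for all $q'$ over $q$.
\end{Lemma}

\begin{proof}
Take $w$ and $o$ for $q'$ as in Remark \ref{initial}. Introduce a variable $\lambda$, and put
\[
x_i=\lambda^{w(x_i)}\tilde x_i,\qquad t=\lambda^{w(t)}\tilde t,\qquad g=\lambda^{w(g)}\tilde g.
\]
On $\lambda=0$ the functions $\tilde t,\tilde g$ are the initial forms of $t,g$. The surface $\lambda=0$, $\tilde t=\tilde t(o)$ is nonsingular at $o$ by (F2). By \eqref{indep} and homogeneity, $\tilde g-\tilde g(o)$ has finite order $\mu$ on it.

For a general linear form $\ell$ in the $\tilde x_i$, the map $(\lambda,\tilde t,\tilde g,\ell)$ is finite and flat of degree $\mu$ on complete local rings at $o$. Pull it back to a formal curve on which $\lambda,\tilde t,\tilde g$ are algebraically independent. We get a subscheme of length $\mu$ of one geometric generic fiber of $\Phi$, which is part of a finite fiber of a linear combination of the $x_i$. Hence $\mu\le e<p$.

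So the differential of $\tilde g$ on the surface has order $\mu-1$ at $o$. By Remark \ref{initial}, $m(q')\le\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that $Y\subset\PP^N$ is defined by forms of degree $\le d$ over a field of characteristic zero. Then the following hold.
\begin{enumerate}
\item[(i)] $Y$ is a finite union of smooth locally closed subschemes, as a set.
\item[(ii)] Let $I$ be the ideal of $Y\times\{0\}$ in $\PP^N\times\A^2$. There is a sequence of blowups with smooth centers, making SNCs with the exceptional divisors, with the following property. If we divide the pullback of $I$ by the exceptional ideal once at each step, then each center lies in the zero set of the current ideal, and the last ideal is trivial.
\end{enumerate}
Assertion (ii) is order reduction for the marked ideal $(I,1)$; see \cite{H} and \cite[Chapter 3]{Ko1}.

The schemes $Y$ are parametrized by a scheme of finite type over $\mathbf Z$. Both constructions spread out from a generic point, so by Noetherian induction finitely many families of them suffice over some $\mathbf Z[1/n]$. Thus (i) and (ii) hold over all fields of sufficiently large characteristic. Moreover the exponents of the total transform of $I$ are bounded. The centers and the exceptional divisors are defined locally by subsets of coordinate systems consisting of rational functions of bounded degree. All these bounds depend only on $N$ and $d$. We take $p$ large with respect to them.

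Apply (i) to the fiber over the generic point of $S$. It shows that $d\Phi$ is surjective over a dense open subset of $S$, so $\Delta$ exists. The closure of the generic fiber has degree $\le d^N$, so $\Phi$ is tame by Lemma \ref{degree}.

Apply (i) at the generic points of $\Delta$. Over all but finitely many $s\in\Delta$, the image of $d\Phi$ contains the tangent line of $\Delta$ at every point of $X_s$. Choose a rational function $h$ whose differential is nonzero on each component of $\Delta$. Then there is a finite set $B\subset\Delta$ such that for $s\in\Delta-B$, the fiber $X_s$ has dimension $\le1$, and the germ $h=h(s)$ is transversal to $\Delta$ and has nonsingular pullback.

For $s\in B$, use regular parameters at $s$ to pull the sequence (ii) for the fiber over $s$ back to $\PP^N\times S$. The ideal $I$ contains the ideal of $X$. By induction, each transform of $I$ contains the ideal of the strict transform of $X$, and this strict transform is nonsingular and transversal to the exceptional divisors. So the sequence restricts to a sequence $X_1\to X$ of blowups with nonsingular centers, after which the maximal ideal of $s$ is an SNC monomial with exponents $<p$. The ideals of the centers are generated by functions of degree $<p$ on the generic fiber. By Lemmas \ref{zeros} and \ref{basic}(3), $X_1$ is tame.

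Let $S_1$ be the blowup of $B$. Then $X_1\to S_1$ is a morphism. Let $D$ be the preimage of the exceptional curves, and let $G_s$ be the germ of the exceptional curve at points of these curves, and the germ $h=h(s)$ elsewhere. This is a frame for the total transform of $\Delta$. After cleaning, Lemma \ref{mbound} bounds $m$ in terms of $N$ and $d$. For $p$ large Theorem \ref{main} applies.
\end{proof}

\section{A tame morphism with no monomialization}

We prove Theorem \ref{C}. Put $Z=z-y^2/x$ and $v_1=v/x^{p+1}$. Where $x\ne0$, the functions $x,y,Z$ are coordinates, and
\begin{equation}\label{ex}
v_1=x^2Z^p+y(Z^{p+1}+x^{p+2}).
\end{equation}
The critical points with $x\ne0$ are given by $y=Z^{p+1}+x^{p+2}=0$, and they are ordinary nodes of their fibers. On $x=0$ we have $v=y^{2p+3}$. So $\Phi$ is flat and its generic fiber is smooth. The germs $u=u(s)$ and the divisor $x=0$ form a frame, and the maximum of $m$ is $2p+3$.

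\begin{Lemma}
$\Phi$ is tame.
\end{Lemma}

\begin{proof}
If $u(0)\neq0$ on the arc, then $X_\gamma$ is a nodal family and has a log smooth model. Let $|x|<1$. By \eqref{ex} the generic fiber is open in the $Z$ line. Resolve the rational maps $y$ and $z$ from $\PP^1_{k[[\tau]]}$ to $\PP^1$ by blowing up points of indeterminacy. The open set on which $y$ and $z$ are finite is a model of $X_\gamma$. Each center is the specialization of a solution of $y=c$ or $z=c$, for general $c\in k$. So it suffices to show that these solutions are tame.

The equation $y=c$ is $cZ^{p+1}+x^2Z^p=a$, where $a=v_1-cx^{p+2}$. For general $c$ we have $|a|\ge|x|^{p+2}$. After scaling $Z$ by $a^{1/(p+1)}$ the reduction is $cZ^{p+1}=1$, which is separable. So the solutions are tame by Hensel's lemma.

For $z=c$ put $y=x^{1/2}y_1$ and $v_2=x^{-1/2}v_1$. Then $Z=c-y_1^2$, and
\[
y_1(Z^{p+1}+x^{p+2})+x^{3/2}Z^p=v_2.
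\]
If $|v_2|>1$, scaling gives the separable reduction $y_1^{2p+3}=1$.

If $|v_2|=1$, the reduction is $y_1(c-y_1^2)^{p+1}=\bar v_2$. The left side has derivative $(c-y_1^2)^p(c-3y_1^2)$. Its nonzero critical values vary with $c$, so the reduction is separable for general $c$.

If $|v_2|<1$, one solution reduces to the simple root $y_1=0$. Near each of the other roots $c_0=\pm\sqrt c$, the function $Z$ is a coordinate, and the equation is
\[
y_1Z^{p+1}+x^{3/2}Z^p+x^{p+2}(y_1-c_0)=a,\qquad a=v_2-c_0x^{p+2}.
\]
For general $c$ we have $|a|\ge|x|^{p+2}$, and so $|a|^{1/(p+1)}>|x|^{3/2}$. Scaling $Z$ by $a^{1/(p+1)}$ gives the separable reduction $c_0Z^{p+1}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Suppose that $X_1\to S_1$ is a monomialization. Some center in $X$ must contain the origin. Otherwise $X_1=X$ near the origin. Then $S_1=S$ near its image, because $(u,v)=(x,y^{2p+3})$ is not principal. But $\Phi$ is not monomial at the origin, since its critical locus has the singular branch $y=z^{p+1}+x^{p+2}=0$. Disregarding divisors, let $X'$ be the result of the first blowup whose center contains the origin.

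Consider the arc $u=\tau^2$, $v=\tau^{4p+7}\epsilon$, and put $Y=y/x$. Equation \eqref{ex} becomes
\[
\tau^{-2}YZ^{p+1}+Z^p+\tau^{2p+2}Y=\tau^{2p+1}\epsilon.
\]
By the Newton polygon, the Gauss valuation of $k((\tau))(Y)$, with $w(\tau)=1$, extends to a valuation $w$ of the function field of $X_\gamma$ with $w(Z)=2+1/p$. We have
\begin{equation}\label{bad}
\tau=(Z/\tau^2)^p(1+H),\qquad w(H)>0.
\end{equation}
Also $w(x)=w(y)=w(z)=2$, and $(x:y:z)$ reduces to the generic point $(1:Y:Y^2)$ of a conic. The ratio of two independent linear forms is not constant on a conic. So whether we have blown up the origin or a nonsingular curve through it, the center of $w$ on $X'_\gamma$ is a curve. Hence $w$ is given by a component of the special fiber of the normalization of $(X_1)_\gamma$. By \eqref{bad}, $d\tau/\tau$ vanishes along this component.

On the other hand, $X_1\to S_1$ is monomial and separable, so its exponent matrices have rank $2$ modulo $p$. It is therefore log smooth \'etale locally, for the coordinate divisors. By base change, $d\tau/\tau$ is nonzero along every component of the special fiber of the normalization of $(X_1)_\gamma$. This is a contradiction.
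\end{proof}

\end{document}
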